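\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\ud}{{\uparrow\downarrow}}
\begin{document}
\title{The Index Theorem of non-linear supersymmetry\\ for general complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Index Theorem of Andrianov, Cannata and Sokolov compares the Jordan cells of two Schr\"odinger Hamiltonians intertwined by a differential operator. It was proved for slowly varying, asymptotically real and positive potentials, with restrictions on the energies and on the intertwining operator. We prove it at every point outside the two essential spectra, assuming only that one potential satisfies $\re V\geqslant-o(x^2)$. It fails under $\re V\geqslant-\omega^2x^2-C$ for every $\omega>0$. If the real parts of both potentials are bounded below, then the essential spectra coincide, and the theorem holds at every complex energy except the factorization energies lying in the essential spectrum. At those points it can fail, and we find the largest possible discrepancy.
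\end{abstract}

\section{Introduction: definitions and notation}

This paper extends the Index Theorem stated in \cite{ACS} and proved in \cite[Theorem~3]{S}. Let $h^+=-\partial^2+V_1$ and $h^-=-\partial^2+V_2$ be intertwined by a differential operator $q$. The theorem says that
$$\nu_+(\lambda)-n_+(\lambda)=\nu_-(\lambda)-n_-(\lambda),$$
where $\nu_\pm$ are the algebraic multiplicities of $\lambda$ for $h^\pm$, and $n_\pm$ count the normalizable zero-modes of $q$ and of its transpose. In \cite{S} the potential $V_1$ belongs to a class $K$, defined by the following conditions at infinity: $\re V\geqslant{\rm const}>0$, ${\rm Im}\,V=o(\re V)$, and
$|V'|^2|V|^{-3}+|V''||V|^{-2}=O\big((\int^x|V|^{1/2})^{-2}\big)$.
Moreover, $\lambda$ and all factorization energies must avoid $(0,\infty)$, and $q$ must have no factor that is a non-constant polynomial in $h^+$. The case of comparable real and imaginary parts (``semihard'' non-Hermiticity) is left open in \cite{ACS}.

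We prove three extensions. Theorem~1 gives the identity outside the essential spectra when $\re V_1\geqslant-o(x^2)$, with no further condition on $V_2$, on $q$ or on derivatives. Theorem~2 treats potentials with real parts bounded below and includes embedded eigenvalues. Theorem~3 enlarges $K$ and gives the identity for all $\lambda\in\mathbb C$. It contains the theorem of \cite{S}, and it covers all intertwining operators for potentials equal to $x^2(ix)^\epsilon$ near infinity, $|\epsilon|<2$. In each theorem the real part may be taken after a rotation. Three examples show that the unrestricted statement is false and that the hypotheses cannot simply be dropped.

For real potentials such results go back to Crum \cite{Crum} and Deift \cite{Deift}; see the survey \cite{DG}. Changes of Jordan cells under transformations of low order were studied in \cite{Leung,Sams}. For closed operators $A,B$, the spectra of $AB$ and $BA$ agree away from zero if both products have non-empty resolvent sets \cite{HKM}. To apply this here one would have to know beforehand that $q$ preserves normalizability, which is the main difficulty for complex potentials. In \cite{S} it is overcome by WKB asymptotics. We know of no later extension of that theorem.

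Our replacement for the asymptotics is a local estimate (Lemmas~1--3): every short interval contains a place where $q$ is bounded on solutions, with a constant that does not depend on the size of the potential. From it we deduce preservation of normalizability (Lemmas~4--6) and of the essential spectrum (Lemma~7). Lemma~8 provides an invariant class of potentials. The counting (Lemma~9), the theorems and the examples come last.

Throughout, $V_1$, $V_2$ and the coefficients of $q=\partial^N+\dots$ are smooth complex functions on $\mathbb R$, and $qh^+=h^-q$. We allow $N=0$, that is, $q=1$ and $h^-=h^+$. The transpose $q^t$, defined by $\partial^t=-\partial$, satisfies $q^th^-=h^+q^t$. We use the following algebraic result (\cite{AS}, \cite[Theorem~1]{ACS}): the restrictions of $h^+$ to $\ker q$ and of $h^-$ to $\ker q^t$ have the same monic characteristic polynomial $P$, and
\be q^tq=P(h^+),\qquad qq^t=P(h^-).\label{P}\ee
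The roots $\lambda_i$ of $P$ are the factorization energies.

\medskip
{\bf Definition 1.} A smooth potential $V$ belongs to $\cal Q$, $\cal B$ or $\cal S$ if for each of the two infinities there is an angle $\theta$, $|\theta|<\pi/2$, such that near this infinity, respectively,
\begin{align*}
{\cal Q}:&\quad \re(e^{i\theta}V)\geqslant-o(x^2);\\
{\cal B}:&\quad \re(e^{i\theta}V)\geqslant-C;\\
{\cal S}:&\quad \re(e^{i\theta}V)\geqslant c|V|-C,\qquad V'=o\big((1+|V|)^{3/2}\big).
\end{align*}
Here and below $c,C$ denote positive constants. We write $\Sigma(V)$ for the set of sums $v+s$, where $s\geqslant0$ and $v$ is a finite limit point of $V(x)$ as $|x|\to\infty$.

Clearly $K\subset{\cal S}\subset{\cal B}\subset{\cal Q}$, and $\Sigma(V)\subset(0,\infty)$ for $V\in K$.

We denote the norm of $L^2(J)$ by $\|\cdot\|_J$ and omit $J=\mathbb R$. A function is normalizable at $+\infty$ if it belongs to some $L^2(R,\infty)$. Definitions and lemmas given for $+\infty$ (index $\uparrow$) apply to $-\infty$ (index $\downarrow$) by reflection.

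\medskip
{\bf Definition 2.} A point $\lambda$ is regular for $h=-\partial^2+V$ at $+\infty$ if, for some $R$ and $C$,
\be\|u\|\leqslant C\|(h-\lambda)u\|,\qquad u\in C_0^\infty(R,\infty).\label{reg}\ee
The essential spectrum $\sigma_e(h)$ consists of the points that fail to be regular at one or both infinities.

Regular points form an open set. By the splitting principle \cite{Gl}, $\sigma_e(h)$ is the usual essential spectrum, but only the definition will be used.

\medskip
{\bf Definition 3.} Fix $\lambda\in\mathbb C$, and let $k\geqslant0$ be its multiplicity as a root of $P$. Let $E^\pm=\bigcup_n\ker(h^\pm-\lambda)^n$ be the space of formal eigenfunctions and associated functions. Let $L^\pm_\uparrow$ consist of those $\psi\in E^\pm$ for which all $(h^\pm-\lambda)^j\psi$, $j\geqslant0$, are normalizable at $+\infty$. Put
\begin{gather*}
L^\pm=L^\pm_\uparrow\cap L^\pm_\downarrow,\qquad \nu_\pm=\dim L^\pm\leqslant\infty,\\
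n_+=\dim(L^+\cap\ker q),\qquad n_-=\dim(L^-\cap\ker q^t),\\
k^+_\ud=\dim(L^+_\ud\cap\ker q),\qquad k^-_\ud=\dim(L^-_\ud\cap\ker q^t),
\end{gather*}
and $n_0=k^+_\uparrow+k^+_\downarrow-2n_+$. We say that {\it the index relations hold at} $\lambda$ if
\be\nu_+-n_+=\nu_--n_-,\quad\mbox{both sides being zero when }n_0>0,\label{I1}\ee
\be k^+_\ud+k^-_\ud=k,\qquad \nu_+=\nu_-+k^+_\uparrow+k^+_\downarrow-k.\label{I2}\ee

Under the hypotheses of \cite{S} these numbers are the ones used there (see Corollaries~7 and~9 of that paper). Then \eqref{I1} is its Theorem~3, and the first equality in \eqref{I2} is its Lemma~4.

We call an $h^\pm$-invariant subspace $L\subset E^\pm$ a {\it cell} if it contains at most one independent formal eigenfunction. For a cell, put $L_n=L\cap\ker(h^\pm-\lambda)^n$. Since $h^\pm-\lambda$ maps $L_{n+1}/L_n$ injectively into $L_n/L_{n-1}$, we have $\dim L_n=\min(n,\dim L)$. Hence the only invariant subspaces of $L$ are the $L_n$ and $L$, and $(h^\pm-\lambda)L=L$ if $\dim L=\infty$.

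A {\it step in} an interval $J$ is a smooth non-decreasing function $\eta$ that goes from $0$ to $1$, with $\eta'$ compactly supported inside $J$. We write
$$T_\eta u=h(\eta u)-\eta hu=-2\eta'u'-\eta''u.$$
This operator does not depend on the potential. If $u$ and $y$ solve the same equation $hu=\lambda u$, integration by parts expresses their Wronskian as
\be uy'-u'y=\int y\,T_\eta u\,dx.\label{W}\ee

\section{Local estimates on solutions and on intertwining operators}

In this section constants depend only on $\theta$ and $N$. Given $\lambda$, we call an interval $J$ {\it short} for $h=-\partial^2+V$ if, for some $M\geqslant0$,
$$\re(e^{i\theta}V)\geqslant-M\ \mbox{ on }J,\qquad |J|^2\Big(M+|\lambda|+1+\sum_i|\lambda_i|\Big)\leqslant\cos\theta.$$
For a formal eigenfunction or associated function $\psi$ of $h$ at $\lambda$ we put $\langle\psi\rangle_J=\sum_{j\geqslant0}\|(h-\lambda)^j\psi\|_J$.

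\medskip
{\bf Lemma 1.} {\it Let $|\theta|<\pi/2$ and let $J$ be a bounded interval. Then:

1) if $\re(e^{i\theta}(V-z))\geqslant-M$ on $J$, $M\geqslant0$, $(h-z)u=f$, and $\zeta$ is a real Lipschitz function vanishing outside $J$, then
\be\|\zeta u'\|^2\leqslant C\big(\|\zeta'u\|^2+M\|\zeta u\|^2+\|\zeta f\|\|\zeta u\|\big);\label{cacc}\ee

2) if $J$ is short and $|z-\lambda|\leqslant1$, then the Dirichlet resolvent $R_J(z)$ of $h$ on $J$ exists and has norm at most $1$;

3) if $J$ is short and $(h-\lambda)^{m+1}\psi=0$, then on $J$
\be\psi={1\over2\pi i}\oint_{|z-\lambda|=1}{u_z\,dz\over(z-\lambda)^{m+1}},\qquad hu_z=zu_z,\qquad\|u_z\|_J\leqslant2\langle\psi\rangle_J,\label{cauchy}\ee
and the integral may be differentiated in $x$.}

{\bf Proof.}

Multiply the equation by $e^{i\theta}\zeta^2\bar u$, integrate and take real parts. This gives
$$\cos\theta\,\|\zeta u'\|^2\leqslant2\|\zeta u'\|\|\zeta'u\|+M\|\zeta u\|^2+\|\zeta f\|\|\zeta u\|,$$
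and \eqref{cacc} follows. If $J$ is short, $|z-\lambda|\leqslant1$ and $u$ vanishes at the ends of $J$, then
$$\re e^{i\theta}\int_J\bar u\,(h-z)u\,dx\geqslant(\pi^2-1)|J|^{-2}\cos\theta\,\|u\|_J^2\geqslant\|u\|_J^2,$$
which proves 2). For 3), put $\psi_j=(h-\lambda)^{m-j}\psi$ and
$$u_z=\sum_{j=0}^m(z-\lambda)^j\psi_j+(z-\lambda)^{m+1}R_J(z)\psi.$$
This is a solution with the stated bound. It is analytic in $z$ together with all its $x$-derivatives, and its $m$-th Taylor coefficient is $\psi$. Lemma~1 is proved.

\medskip
The coefficients of $q$ can be arbitrarily large even when $V_1=0$, because the Wronskian of $\ker q$ can nearly vanish. The next lemma shows that this cannot happen throughout an interval on which $h^+$ is nearly free.

\medskip
{\bf Lemma 2.} {\it There are $\varepsilon>0$ and $C$, depending only on $N$, with the following property. Let: 1) $I=(0,1)$; 2) $h^+w=0$ for some $w$ with $w(0)=1$ and $\|w'\|_I\leqslant\varepsilon$; 3) $|\lambda_i|\leqslant\varepsilon$ for all $i$. Then there is a step $\eta$ in $I$ such that
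$$\|T_\eta qu\|\leqslant C\|u\|_I\qquad\mbox{whenever }h^+u=zu,\ |z|\leqslant\varepsilon.$$}

{\bf Proof.}

Otherwise there is a sequence of counterexamples with $\varepsilon\to0$ and $C\to\infty$. We omit its index. Along it $w\to1$ uniformly on $I$. Define
$$D_0u=u/w,\qquad D_{j+1}u=p_j\,(D_ju)',$$
where $p_j=w^2$ for even $j$ and $p_j=w^{-2}$ for odd $j$. Then $D_2u=-(h^+u)/w$, and hence $D_{j+2}=-D_jh^+$. The leading coefficient of $D_j$ is $w^{-1}$ for even $j$ and $w$ for odd $j$.

Let $N\geqslant1$. By \eqref{P}, every $\varphi\in\ker q$ satisfies $P(h^+)\varphi=0$. So for $j\geqslant2N$ the function $D_j\varphi$ is a combination of $D_{j-2}\varphi,\dots,D_{j-2N}\varphi$ with constant coefficients tending to zero. In particular, the vector $(D_0\varphi,\dots,D_{2N-1}\varphi)$ solves a first-order system whose matrix converges uniformly to that of the equation $y^{(2N)}=0$.

Choose a basis $\varphi_1,\dots,\varphi_N$ of $\ker q$ for which these vectors are orthonormal at $x=0$. Along a subsequence, $D_j\varphi_i\to y_i^{(j)}$ uniformly on $I$ for each $j$, where $y_1,\dots,y_N$ are linearly independent polynomials. Their Wronskian is a non-zero polynomial. Fix a closed interval $I_0\subset I$ on which it has no zeros.

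Far enough along the subsequence, the equations
$$D_N\varphi_i+\sum_{j<N}c_jD_j\varphi_i=0,\qquad i=1,\dots,N,$$
determine functions $c_j$ on $I_0$. By Cramer's rule and $(D_j\varphi_i)'=D_{j+1}\varphi_i/p_j$, the $c_j$ and $c_j'$ are uniformly bounded. A monic differential operator is determined by its kernel, so on $I_0$
$$q=w^{(-1)^N}\Big(D_N+\sum_{j<N}c_jD_j\Big).$$
For $N=0$ this holds with any $I_0$.

Now let $h^+u=zu$, $|z|\leqslant\varepsilon$. The pair $(D_0u,D_1u)$ solves a system converging uniformly to that of $y''=0$, and $D_{j+2}u=-zD_ju$. Hence $\sup_I|D_ju|\leqslant C'\|u\|_I$ for $j\leqslant N+1$, with $C'$ independent of the index. Since $\|w'\|_I$ is bounded,
$$\|qu\|_{I_0}+\|(qu)'\|_{I_0}\leqslant C''\|u\|_I.$$
Any fixed step in $I_0$ now gives a contradiction. Lemma~2 is proved.

\medskip
{\bf Lemma 3.} {\it Let $J$ be short for $h^+$. Then there is a step $\eta$ in $J$ such that
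\be\|T_\eta qu\|\leqslant C|J|^{-N-2}\|u\|_J\qquad\mbox{whenever }h^+u=zu,\ |z-\lambda|\leqslant1,\label{key}\ee
\be\|T_\eta q\psi\|\leqslant C|J|^{-N-2}\langle\psi\rangle_J\qquad\mbox{for all }\psi\in E^+.\label{key2}\ee}

{\bf Proof.}

By \eqref{cauchy} it suffices to prove \eqref{key}. After translation and scaling we have $J=(0,1)$, $\re(e^{i\theta}V_1)\geqslant-1$ on $J$, $|\lambda_i|\leqslant1$ and $|z|\leqslant1$. In this proof a solution means a solution of $h^+u=zu$ for some $|z|\leqslant1$.

Take $\varepsilon$ from Lemma~2. Call $I=(a,a+\ell)\subset J$ {\it flat} if some solution $w$ has $w(a)=1$ and $\ell\|w'\|_I^2\leqslant\varepsilon^2$. Suppose that $I$ is flat and $2\ell^2\leqslant\varepsilon$. Subtract the energy of $w$ from both potentials and scale $I$ to unit length. Lemma~2 then gives a step $\eta$ in $I$ such that all solutions satisfy
\be\|T_\eta qu\|\leqslant C\ell^{-N-2}\|u\|_I.\label{flat}\ee
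If $I$ is not flat, all solutions satisfy $\varepsilon^2|u(a)|^2\leqslant\ell\|u'\|_I^2$, and therefore
\be\|u\|_I\leqslant(1+\varepsilon^{-1})\,\ell\,\|u'\|_I.\label{nonflat}\ee

Let $\ell_0$ be a sufficiently small constant. All sufficiently small intervals with left end $1/2$ are flat. Start with one of length $2^{-j}\ell_0$, $j\in\mathbb N$, and repeat the following move. If the current interval $(a,a+\ell)$ has $\ell<\ell_0$, and some flat interval of length $2\ell$ has its left end within $2\sqrt\ell$ of $a$, pass to that interval. The left end moves by at most $5\sqrt{\ell_0}$ in total, so all intervals considered here and below lie in $J$. The process stops at a flat interval $I=(a,a+\ell)$. If $\ell=\ell_0$, then \eqref{flat} gives \eqref{key}.

Let $\ell<\ell_0$. Put $I_n=(a-2n\ell,a+2n\ell)$ and $M_n=\|u\|^2_{I_n}$. For $1\leqslant n\leqslant\ell^{-1/2}$, the interval $I_n$ splits into intervals of length $2\ell$, none of which is flat. Apply \eqref{nonflat} to them. Then apply \eqref{cacc} with $\zeta$ equal to $1$ on $I_n$ and decreasing linearly to $0$ at the ends of $I_{n+1}$. We get
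$$M_n\leqslant C\ell^2\|u'\|_{I_n}^2\leqslant C_1(M_{n+1}-M_n)+C_1\ell^2M_{n+1},$$
where $C_1$ does not depend on $\ell_0$. We may assume $C_1\ell_0^2\leqslant1/2$. Then, as in Widman's hole-filling argument,
$$M_n\leqslant{C_1+1/2\over C_1+1}\,M_{n+1}.$$
Iteration gives $\|u\|_I\leqslant Ce^{-c/\sqrt\ell}\|u\|_J$. Since $\ell^{-N-2}e^{-c/\sqrt\ell}$ is bounded, \eqref{flat} again gives \eqref{key}. Lemma~3 is proved.

\section{Normalizability of formal associated functions under intertwining}

From now on constants may depend on $h^\pm$, $q$ and $\lambda$. Let $H_R$ be the closed operator given by $h$ in $L^2(R,\infty)$ on all $u$ with $u,hu\in L^2(R,\infty)$ and $u(R)=0$. The following facts are classical (cf.\ \cite{Gl,DeG}).

\medskip
{\bf Lemma 4.} {\it Let $\lambda$ be regular for $h$ at $+\infty$. Then:

1) for all $R$ and $f\in L^2(R,\infty)$, the equation $(h-\lambda)u=f$ has a solution in $L^2(R,\infty)$;

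2) the equation $h\psi=\lambda\psi$ has a non-zero solution normalizable at $+\infty$, and the corresponding space $L_\uparrow$ has infinite dimension;

3) if this solution is unique up to a factor and $\psi(R)\ne0$, then $\lambda$ is in the resolvent set of $H_R$.}

{\bf Proof.}

Solutions can be continued to the left, so in 1) and 2) we may assume \eqref{reg}. The functional $(h-\lambda)\phi\mapsto\int f\phi$, $\phi\in C_0^\infty(R,\infty)$, is then bounded. Any $u\in L^2(R,\infty)$ representing it solves the equation in 1).

Suppose that there is no non-zero normalizable solution. Then $(h-\lambda)C_0^\infty(R,\infty)$ is dense in $L^2(R,\infty)$. Take $u\in C_0^\infty(\mathbb R)$ with $u(R)=1$, and $\phi_n\in C_0^\infty(R,\infty)$ with $(h-\lambda)\phi_n\to(h-\lambda)u$ in $L^2(R,\infty)$. By \eqref{reg}, $\phi_n$ converges in $L^2$ to some $\phi$. By variation of constants it also converges locally uniformly on $[R,\infty)$, so $\phi(R)=0$. Thus $u-\phi$ is a non-zero normalizable solution, a contradiction. Repeated use of 1) gives $\dim L_\uparrow=\infty$.

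In 3) the closed operator $H_R-\lambda$ is bijective. Lemma~4 is proved.

\medskip
{\bf Lemma 5.} {\it Let: 1) $V_1\in\cal Q$; 2) $\lambda$ be regular at $+\infty$ for $h^+$ and for $h^-$. Then $L^\pm_\uparrow$ are cells and $qL_\uparrow^+\subset L^-_\uparrow$.}

{\bf Proof.}

We first show, by a cut-off argument of Shnol's type, that every $\psi\in L^+_\uparrow$ satisfies
\be\tau(X):=\|\psi\|_{(X,\infty)}=O(X^{-m}),\qquad X\to+\infty,\quad\mbox{for all }m.\label{decay}\ee
By induction on the order of $\psi$ we may assume this for $f=(h^+-\lambda)\psi$. Fix a step $\zeta$ in $(2,3)$ and put $\zeta_X(x)=\zeta(x/X)$. Inequality \eqref{cacc} on $(X,4X)$, with $M=o(X^2)$, gives $\|\psi'\|_{(2X,3X)}\leqslant o(X)\tau(X)+O(X^{-m})$. Hence
$$\|T_{\zeta_X}\psi\|\leqslant o(1)\tau(X)+O(X^{-m}).$$
Apply \eqref{reg} to $(\zeta_X-\zeta_Y)\psi$ and let $Y\to\infty$. The result is $\tau(3X)\leqslant o(1)\tau(X)+O(X^{-m})$. So $(3X)^m\tau(3X)\leqslant\frac12X^m\tau(X)+C$ for large $X$, and \eqref{decay} follows.

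Since $V_1\in\cal Q$, the interval $(X,X+1/X)$ is short for large $X$. Let $\eta_X$ be the step given for it by Lemma~3. By \eqref{key2} and \eqref{decay},
\be\|T_{\eta_X}q\psi\|\to0,\qquad X\to+\infty,\quad\psi\in L^+_\uparrow.\label{zero}\ee
By induction on the order we may assume that $g=(h^--\lambda)q\psi=q(h^+-\lambda)\psi$ is normalizable at $+\infty$. For a large fixed $R$ and $X>R+1$, inequality \eqref{reg} for $h^-$ gives
$$\|(\eta_R-\eta_X)q\psi\|\leqslant C\big(\|g\|_{(R,\infty)}+\|T_{\eta_R}q\psi\|+\|T_{\eta_X}q\psi\|\big).$$
The right side is bounded as $X\to\infty$. Thus $qL^+_\uparrow\subset L^-_\uparrow$.

By Lemma~4 the invariant space $qL^+_\uparrow$ has infinite dimension, so it contains a non-zero solution $v$ of $h^-v=\lambda v$. By \eqref{W} and \eqref{zero}, every solution normalizable at $+\infty$ has zero Wronskian with $v$. Hence $L^-_\uparrow$ is a cell. The same argument for the pair $h^+,h^+$ and the intertwining operator $1$ shows that $L^+_\uparrow$ is a cell. Lemma~5 is proved.

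\medskip
{\bf Remark 1.} Condition 1) can be replaced by the following: $\re(e^{i\theta}V_1)\geqslant-C$ on a sequence of intervals of fixed length tending to $+\infty$, with no restriction between them. Indeed, these intervals contain short intervals of fixed length, and along them \eqref{key2} gives \eqref{zero} directly.

\medskip
{\bf Lemma 6.} {\it Let: 1) $V_1,V_2\in\cal B$; 2) $\lambda\in\mathbb C$ be arbitrary. Then $L^\pm_\uparrow$ are cells, $qL_\uparrow^+\subset L^-_\uparrow$ and $q^tL_\uparrow^-\subset L^+_\uparrow$.}

{\bf Proof.}

Choose $\delta>0$ so that all intervals of length at most $5\delta$ near $+\infty$ are short for both Hamiltonians, each with its own angle. For large $n$ put
$$J_n^r=\big((n-r)\delta,(n+r+1)\delta\big),\qquad J_n=J_n^0,$$
and let $\eta_n$ be the step in $J_n$ given by Lemma~3.

Let $h^+u=zu$, $|z-\lambda|\leqslant1$. The function $(\eta_{n-1}-\eta_{n+1})qu$ is supported in $J_n^1$ and equals $qu$ on $J_n$. The operator $h^--z$ maps it to $T_{\eta_{n-1}}qu-T_{\eta_{n+1}}qu$. Part 2) of Lemma~1 for $h^-$ and \eqref{key} give the first of the inequalities
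\be\|qu\|_{J_n}\leqslant C\|u\|_{J_n^1},\qquad\|q^tv\|_{J_n}\leqslant C\|v\|_{J_n^1}.\label{loc}\ee
The second, for $h^-v=zv$, follows by symmetry. The constant does not depend on $n$ or $z$.

By \eqref{cauchy}, $\|q\psi\|_{J_n}\leqslant C\langle\psi\rangle_{J_n^1}$ for $\psi\in E^+$. Summing squares gives $qL^+_\uparrow\subset L^-_\uparrow$, and $q^t$ is treated in the same way.

Finally, let $u$ be a formal eigenfunction of $h^+$ or $h^-$ at $\lambda$ that is normalizable at $+\infty$. Lemma~3 with the intertwining operator $1$ gives steps $\tilde\eta_n$ in $J_n$ with $\|T_{\tilde\eta_n}u\|\to0$. By \eqref{W}, any two such eigenfunctions are proportional. Lemma~6 is proved.

\section{Invariance of the essential spectrum and of the potential set $\cal S$}

{\bf Lemma 7.} {\it If $V_1,V_2\in\cal B$, then $\sigma_e(h^+)=\sigma_e(h^-)$.}

{\bf Proof.}

By symmetry it suffices to show that a point $\lambda$ regular for $h^-$ at $+\infty$ is regular for $h^+$ at $+\infty$. We keep the notation of the last proof. We first show that, for $z$ near $\lambda$ and large $R$,
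\be|P(z)|\,\|u\|\leqslant C\|(h^+-z)u\|,\qquad u\in C_0^\infty(R,\infty).\label{punct}\ee

Put $f=(h^+-z)u$ and $f_n=\|f\|_{J_n^3}$, so that $\sum f_n^2\leqslant7\|f\|^2$. On $J_n^2$ define $u_n=u-R_{J_n^2}(z)f$, using the Dirichlet resolvent of $h^+$. Then $h^+u_n=zu_n$, and $u_n=0$ unless $J_n^2$ meets the support of $u$. Also
\be\|u-u_n\|_{J_n^2}\leqslant f_n,\qquad\|u-u_{n-1}\|_{J_n^1}\leqslant f_n.\label{approx}\ee
The function $v=\sum_n(\eta_n-\eta_{n+1})qu_n$ belongs to $C_0^\infty(R-5\delta,\infty)$, and
$$(h^--z)v=\sum_nT_{\eta_n}q(u_n-u_{n-1}).$$
The terms have disjoint supports, and their norms are at most $Cf_n$ by \eqref{key} and \eqref{approx}. Regularity for $h^-$ therefore gives $\|v\|\leqslant C\|f\|$.

For $|m-n|\leqslant1$ we have on $J_m$
$$v-qu_n=\eta_m\,q(u_m-u_n)+(1-\eta_m)\,q(u_{m-1}-u_n).$$
By \eqref{loc} and \eqref{approx}, $\|v-qu_n\|_{J_m}\leqslant C(f_m+f_n)$. Using \eqref{P} and \eqref{loc} again, we obtain
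$$|P(z)|\,\|u_n\|_{J_n}\leqslant C\|qu_n\|_{J_n^1}\leqslant C\big(\|v\|_{J_n^1}+f_{n-1}+f_n+f_{n+1}\big).$$
Summing squares and using \eqref{approx} proves \eqref{punct}. So all points of a punctured neighbourhood of $\lambda$ are regular for $h^+$ at $+\infty$.

It remains to treat $\lambda$ itself. By Lemmas~4 and~6 there are a solution $\psi$ of $h^-\psi=\lambda\psi$, normalizable at $+\infty$, and a point $R$ such that $\psi(R)\ne0$ and $H_R^--\lambda$ is invertible. For $z$ near $\lambda$,
$$\psi_z=\psi+(z-\lambda)(H_R^--z)^{-1}\psi$$
is a non-zero solution of $h^-\psi_z=z\psi_z$, normalizable at $+\infty$, with Cauchy data analytic in $z$. The solution $q^t\psi_z$ is normalizable at $+\infty$ by Lemma~6, and it is non-zero when $P(z)\ne0$. Dividing it by a power of $z-\lambda$, we get an analytic family $\phi_z$ with $\phi_\lambda\not\equiv0$.

Choose $a$ with $\phi_\lambda(a)\ne0$ and normalize the family by $\phi_z(a)=1$. Let $h^+s_z=zs_z$, $s_z(a)=0$, $s_z'(a)=1$. Let $G_z$ be the integral operator on $C_0^\infty(a,\infty)$ with kernel
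$$\phi_z(\max(x,y))\,s_z(\min(x,y)).$$
By Lemma~4, a small circle around $\lambda$ lies in the resolvent set of $H_a^+$. On that circle $G_z$ agrees with the resolvent and is therefore uniformly bounded in $L^2(a,\infty)$. For $f,g\in C_0^\infty(a,\infty)$ the function $\int g\,G_zf\,dx$ is analytic in the whole disc. The maximum principle shows that $G_\lambda$ is bounded. Since $u=G_\lambda(h^+-\lambda)u$ for $u\in C_0^\infty(a,\infty)$, the point $\lambda$ is regular. Lemma~7 is proved.

\medskip
The next lemma is the analogue for $\cal S$ of Lemmas~1 and~10 of \cite{S}. As there, $q$ is factorized near infinity. The WKB expansion is replaced by the Poincar\'e--Perron argument.

\medskip
{\bf Lemma 8.} {\it Let: 1) $V_1\in\cal S$; 2) no root of $P$ lie in $\Sigma(V_1)$. Then $\sigma_e(h^+)\subset\Sigma(V_1)$, $V_2-V_1=o(1+|V_1|)$ at infinity, and $V_2\in\cal S$.}

{\bf Proof.}

We work near $+\infty$. Put $V=V_1$ and take $\mu\notin\Sigma(V)$. For large $x$, the distance from $V(x)-\mu$ to $(-\infty,0]$ is at least $c(1+|V(x)|)$. For large values of $|V|$ this follows from the definition of $\cal S$, and for bounded values from the definition of $\Sigma(V)$. Thus the principal root $p=\sqrt{V-\mu}$ satisfies
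$$\re p\geqslant c(1+|V|)^{1/2},\qquad\rho:=p'/(2p)=o(\re p).$$
If $(h^+-\mu)u=f$ and $y_\pm=u'\pm pu$, then
$$y_\pm'=\pm py_\pm\pm\rho(y_+-y_-)-f.$$
For large $x$ the function $F=|y_+|^2-|y_-|^2$ therefore obeys
$$F'\geqslant\re p\,\big(|y_+|^2+|y_-|^2\big)-2|f|\big(|y_+|+|y_-|\big).$$
For $u\in C_0^\infty(R,\infty)$, integration gives $\|y_+\|+\|y_-\|\leqslant C\|f\|$. Since $2pu=y_+-y_-$, the point $\mu$ is regular.

Now let $f=0$ and $u\not\equiv0$. Then $F$ is strictly increasing, so it eventually has a fixed sign. Put $r=y_-/y_+$ if this sign is positive and $r=y_+/y_-$ otherwise. Then $|r|<1$ and, respectively, $r'=\mp2pr+o(\re p)$. Variation of constants, from a finite point in the first case and from $+\infty$ in the second, gives $r\to0$. Hence $u$ has no zeros for large $x$, and $m=u'/u$ satisfies $m^2/p^2\to1$. Since $m'=p^2-m^2$, the potential $\tilde V=V-2m'$ satisfies
$$\tilde V-V=o(1+|V|),\qquad\tilde V'=4m(p^2-m^2)-V'=o\big((1+|V|)^{3/2}\big).$$
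So near $+\infty$ it meets the conditions of $\cal S$ and has the same finite limit points as $V$.

If $N\geqslant1$, choose for $u$ a formal eigenfunction in $\ker q$, so that $\mu$ is a root of $P$. Near $+\infty$ we have $q=\tilde q\,(\partial-m)$. Here $\tilde q$ intertwines $-\partial^2+\tilde V$ with $h^-$, and its polynomial is $P(z)/(z-\mu)$. After $N$ such steps we arrive at $V_2$. Lemma~8 is proved.

\section{Proofs of the index theorems}

{\bf Lemma 9.} {\it Let: 1) the four spaces $L^\pm_\ud$ be cells; 2) $\dim L^+_\ud=\infty$; 3) $qL^+_\ud\subset L^-_\ud$. Then the index relations hold at $\lambda$.}

{\bf Proof.}

An infinite-dimensional invariant subspace of a cell is the whole cell, so $qL^+_\ud=L^-_\ud$. On $L^+_\ud$ the operator $q^tq=P(h^+)$ is $(h^+-\lambda)^k$ times a bijection. It is therefore onto and has a $k$-dimensional kernel. This gives $q^tL^-_\ud=L^+_\ud$ and $k^+_\ud+k^-_\ud=k$.

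If $\nu_+=\infty$, then $L^+_\uparrow=L^+_\downarrow$, hence $L^-_\uparrow=L^-_\downarrow$ and $\nu_-=\infty$. The converse holds as well. In this case $n_0=0$ and all the relations hold.

Let $\nu_\pm$ be finite. The space $L^\pm_\uparrow+L^\pm_\downarrow$ meets the $2n$-dimensional space $\ker(h^\pm-\lambda)^n$ in dimension at least $2n-\nu_\pm$. So it has finite codimension in $E^\pm$. On the quotient, $h^\pm-\lambda$ is nilpotent and onto, so the quotient is zero. We obtain exact sequences
$$0\to L^\pm\to L^\pm_\uparrow\oplus L^\pm_\downarrow\to E^\pm\to0,$$
with maps $\psi\mapsto(\psi,\psi)$ and $(\phi,\psi)\mapsto\phi-\psi$.

The operator $q$ maps the first sequence to the second. Its index on the left term is $\nu_+-\nu_-$, and on the middle term it is $k^+_\uparrow+k^+_\downarrow$. On the right term $q$ is onto by \eqref{P} and has a $k$-dimensional kernel. Additivity of the index gives the second equality in \eqref{I2}.

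Invariant subspaces of a cell are nested, so
$$n_\pm=\min(\nu_\pm,k^\pm_\uparrow)=\min(\nu_\pm,k^\pm_\downarrow).$$
By \eqref{I2}, $\nu_+-k^+_\uparrow=\nu_--k^-_\downarrow$. Therefore
$$\nu_+-n_+=\max(0,\nu_+-k^+_\uparrow)=\max(0,\nu_--k^-_\downarrow)=\nu_--n_-.$$
If $n_0>0$, one of the numbers $k^+_\ud$ exceeds $n_+$, which forces $n_+=\nu_+$. Lemma~9 is proved.

\medskip
{\bf Theorem 1.} {\it Let: 1) $V_1\in\cal Q$; 2) $\lambda\notin\sigma_e(h^+)\cup\sigma_e(h^-)$. Then the index relations \eqref{I1}, \eqref{I2} hold at $\lambda$.}

{\bf Proof.}

Lemmas~4 and~5, applied at both infinities, give the hypotheses of Lemma~9. Theorem~1 is proved.

\medskip
{\bf Theorem 2.} {\it Let $V_1,V_2\in\cal B$. Then:

1) $\sigma_e(h^+)=\sigma_e(h^-)$;

2) for every $\lambda\in\mathbb C$,
\be\nu_+\leqslant\nu_-+n_+,\qquad\nu_-\leqslant\nu_++n_-;\label{ineq}\ee

3) the index relations hold at every $\lambda\in\mathbb C$, except possibly at the roots of $P$ that lie in $\sigma_e(h^+)$.}

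{\bf Proof.}

Statement 1) is Lemma~7. By Lemma~6, $q$ maps $L^+$ into $L^-$ and $q^t$ maps $L^-$ into $L^+$. The kernels have dimensions $n_+$ and $n_-$, which gives \eqref{ineq}. If $P(\lambda)\ne0$, the index relations reduce to $\nu_+=\nu_-$, and this follows from \eqref{ineq}. If $\lambda\notin\sigma_e(h^+)$, they follow from 1) and Theorem~1. Theorem~2 is proved.

\medskip
{\bf Theorem 3.} {\it Let: 1) $V_1\in\cal S$; 2) no root of $P$ lie in $\Sigma(V_1)$. Then $V_2\in\cal S$, and the index relations hold at every $\lambda\in\mathbb C$.}

{\bf Proof.}

By Lemma~8, both potentials are in ${\cal S}\subset\cal B$ and no root of $P$ lies in $\sigma_e(h^+)$. It remains to apply Theorem~2. Theorem~3 is proved.

\medskip
{\bf Corollary 1.} Theorem~3 of \cite{S} remains true for $\lambda>0$ and for intertwining operators that have polynomial factors in $h^+$.

\medskip
{\bf Corollary 2.} If $V_1\in\cal S$ and $|V_1|\to\infty$ at both infinities, then $\Sigma(V_1)$ is empty, and the index relations hold for all $q$ and all $\lambda$. This applies if $V_1=x^2(ix)^\epsilon$ for large $|x|$ and $|\epsilon|<2$: take $\theta=\mp\pi\epsilon/4$ at $\pm\infty$.

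\section{Sharpness of the hypotheses}

{\bf Example 1.} {\it In Theorem~1, $o(x^2)$ cannot be replaced by $\omega^2x^2+C$ for any $\omega>0$.}

Put $F_0=e^{-i\omega x^2}/(x+i)$. Its derivative
$$F_0'=-e^{-i\omega x^2}\,{1-2\omega x+2i\omega x^2\over(x+i)^2}$$
has no real zeros, and $|F_0'|\to2\omega$ at infinity. The improper integral $\int dx/F_0'$ converges, by integration by parts. Choose $b\in C_0^\infty(\mathbb R)$ with $\int b'(F_0')^{-2}dx\ne0$, and put $F=F_0+sb$, $g=F'$. For small $s\ne0$ the function $g$ has no zeros and $\int dx/g\ne0$.

Let $\chi=g'/(2g)=-i\omega x+O(x^{-2})$, $q=\partial+\chi$, $h^+=q^tq$ and $h^-=qq^t$. Then
$$V_{1,2}=\chi^2\mp\chi'=-\omega^2x^2\pm i\omega+O(1/|x|).$$
For test functions supported near infinity, $|{\rm Im}\int\bar u\,h^\pm u\,dx|\geqslant\frac\omega2\|u\|^2$. So $\lambda=0$ lies outside both essential spectra.

The zero-modes $g^{\mp1/2}$ of $q$ and $q^t$ are not normalizable, so $n_\pm=0$. The function $g^{-1/2}F=O(1/|x|)$ is an eigenfunction of $h^+$. The solutions of $h^-v=0$ are
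$$v=g^{1/2}\Big(c_1+c_2\int_{-\infty}^x{dy\over g(y)}\Big).$$
Normalizability at $-\infty$ forces $c_1=0$, and then normalizability at $+\infty$ forces $c_2=0$. Thus $\nu_+\geqslant1$ and $\nu_-=0$, and \eqref{I1} fails.

\medskip
{\bf Example 2.} {\it The condition $\lambda\notin\sigma_e(h^-)$ in Theorem~1 and the condition $V_2\in\cal B$ in Theorem~2 cannot be dropped, even if $V_1$ decays rapidly.}

Take a real $V_0\in C_0^\infty(\mathbb R)$ for which $-\partial^2+V_0$ has a negative eigenvalue. Let $\varphi_0,\varphi_1$ be its solutions at energy $1$ that equal $\sin x$ and $\cos x$ for large positive $x$. Choose a smooth $b>0$ that is constant within a fixed small distance of each zero of $\varphi_0$ and satisfies $b,b',b''=O(e^{-x^2})$. For $s>0$ the function $\varphi=\varphi_0+isb\varphi_1$ has no zeros. Put
$$V_1=1+\varphi''/\varphi,\qquad q=\partial-\varphi'/\varphi,\qquad V_2=V_1-2(\varphi'/\varphi)'.$$
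Since $|\varphi|\geqslant|\varphi_0|\geqslant c$ on the support of $b'$,
$$V_1-V_0=is\,(2b'\varphi_1'+b''\varphi_1)/\varphi=O(se^{-x^2}).$$
For small $s$, therefore, $h^+$ has an eigenvalue $\lambda$ with $\re\lambda<0$. It lies outside $\sigma_e(h^+)$ and is not a root of $P(z)=z-1$.

By the usual Jost asymptotics, every non-zero solution of $h^+u=\lambda u$ satisfies $|u|\geqslant ce^{-Cx}$ and $u'/u=O(1)$ as $x\to+\infty$. Put $\beta_n=sb(\pi n)$. For large $n$ and $|x-\pi n|\leqslant\beta_n$ we have $|\varphi'/\varphi|\geqslant1/(3\beta_n)$. The integral of $|qu|^2$ over this interval is thus at least $ce^{-Cn}/\beta_n$, which tends to infinity. All solutions of $h^-v=\lambda v$ have the form $qu$. Hence $\nu_-=0<\nu_+$, while $n_\pm=0$.

\medskip
{\bf Example 3.} {\it The exception in Theorem~2 is necessary.} By \eqref{ineq}, the two sides of \eqref{I1}, when finite, differ by at most $\max(n_+,n_-)\leqslant N$. We show that the difference $N$ occurs for every $N\geqslant1$.

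The equation $-f''+2iNy^{-1}f=\kappa^2f$ is solved by the Whittaker function $W_{-N/\kappa,1/2}(2i\kappa y)$. By its standard asymptotics \cite{Olver}, a multiple of it is analytic in $y$ and $\kappa$ and satisfies
$$f=e^{-i\kappa y}y^{-N/\kappa}\big(1+O(1/y)\big),\qquad y\to\infty,\quad|\arg(iy)|\leqslant3\pi/4,$$
uniformly for $\kappa$ near $1$. Its Taylor coefficients in powers of $\kappa^2-1$ are
$$\psi_j=e^{-iy}y^{-N}g_j(y),\qquad g_j={(-iy/2)^j\over j!}\big(1+o(1)\big).$$
In a smaller sector these asymptotics can be differentiated. So the Wronskian of $g_0,\dots,g_{N-1}$ tends to a non-zero constant, and that of $g_0,\dots,g_{N-1},g_{N+j}$ is asymptotic to a non-zero multiple of $y^j$.

Set $y=x-ia$, with $a$ so large that the Wronskian $W$ of $\psi_0,\dots,\psi_{N-1}$ has no zeros for real $x$. Let $q$ be the monic operator whose kernel is spanned by these functions. It intertwines the Hamiltonians with the bounded potentials
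$$V_1={2iN\over x-ia},\qquad V_2=V_1-2(\ln W)''=V_1+O(x^{-2}),$$
and $P(z)=(z-1)^N$.

Take $\lambda=1$, so that $(h^+-1)\psi_j=\psi_{j-1}$. The functions $\psi_0,\dots,\psi_{N-1}$ are normalizable, while $|\psi_N|$ tends to a non-zero constant. The second formal eigenfunction $\psi_0\int\psi_0^{-2}dx$ grows like $x^N$, so adding a formal eigenfunction cannot make $\psi_N$ normalizable. Hence $\nu_+=n_+=N$.

On the other hand, $q\psi_{N+j}$ is asymptotic to a non-zero multiple of $e^{-iy}y^{j-N}$, so $\nu_-\geqslant N$. The eigenfunction $q\psi_N$ of the cell $L^-$ satisfies $q^tq\psi_N=\psi_0\ne0$, so $n_-=0$. Now \eqref{ineq} gives $\nu_-=N$. Thus
$$\nu_+-n_+=0,\qquad\nu_--n_-=N.$$
Since $V_1+1\in K$, this example also shows that condition 2) of Theorem~3 cannot be dropped, even in the class $K$.

\medskip
{\bf Remark 2.} We do not know whether the condition $V_2\in\cal B$ in Theorem~2 can be weakened to $\sigma_e(h^-)\ne\mathbb C$.

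\begin{thebibliography}{99}
\bibitem{ACS} A.~A.~Andrianov, F.~Cannata, A.~V.~Sokolov, {\it Non-linear supersymmetry for non-Hermitian, non-diagonalizable Hamiltonians: I. General properties}, arXiv:math-ph/0610024.
\bibitem{S} A.~V.~Sokolov, {\it Non-linear supersymmetry for non-Hermitian, non-diagonalizable Hamiltonians: II. Rigorous results}, arXiv:math-ph/0610022.
\bibitem{Crum} M.~M.~Crum, {\it Associated Sturm--Liouville systems}, Quart. J. Math. {\bf 6} (1955) 121.
\bibitem{Deift} P.~A.~Deift, {\it Applications of a commutation formula}, Duke Math. J. {\bf 45} (1978) 267.
\bibitem{DG} P.~A.~Deift, F.~Gesztesy, {\it Applications of a commutation formula II}, arXiv:2609.27151.
\bibitem{Leung} P.~T.~Leung, A.~Maassen van den Brink, W.~M.~Suen, C.~W.~Wong, K.~Young, {\it SUSY transformations for quasinormal modes of open systems}, arXiv:math-ph/0011037.
\bibitem{Sams} B.~F.~Samsonov, {\it SUSY transformations between diagonalizable and non-diagonalizable Hamiltonians}, J. Phys. A {\bf 38} (2005) L397.
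\bibitem{HKM} V.~Hardt, A.~Konstantinov, R.~Mennicken, {\it On the spectrum of the product of closed operators}, Math. Nachr. {\bf 215} (2000) 91.
\bibitem{AS} A.~A.~Andrianov, A.~V.~Sokolov, {\it Nonlinear supersymmetry in quantum mechanics: algebraic properties and differential representation}, Nucl. Phys. B {\bf 660} (2003) 25.
\bibitem{Gl} I.~M.~Glazman, {\it Direct Methods of Qualitative Spectral Analysis of Singular Differential Operators}, Israel Program for Scientific Translations, 1965.
\bibitem{DeG} J.~Derezi\'nski, V.~Georgescu, {\it One-dimensional Schr\"odinger operators with complex potentials}, Ann. Henri Poincar\'e {\bf 21} (2020) 1947.
\bibitem{Olver} F.~W.~J.~Olver, {\it Asymptotics and Special Functions}, Academic Press, 1974, Chapter~7.
\end{thebibliography}

\end{document}
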